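# Short proofs of the Dalai–Polyanskiy bounds for the typewriter channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalai and Polyanskiy bounded the reliability function of the five-letter typewriter channel from above by combining Lovász's bound with the linear programming bound for an alphabet of size $\sqrt5$. We prove a stronger inequality in about a page, using the eigenvalues of a cycle, a minimal subcode and Cauchy–Schwarz. The proof covers every odd alphabet size $q\ge5$. We also give a short proof of their lower bound, by showing that it is the ordinary expurgated bound of an auxiliary channel.

## 1. Known results and what is new

Let $q\ge5$ be odd. The typewriter channel maps $x\in\mathbb Z_q^n$ to $Y=x+Z$, where $Z$ is uniform on $\{0,1\}^n$. Let $P_e(M,n)$ be the least average error probability of a code with $M$ words of length $n$. The reliability function is
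$$E(R)=\limsup_{n\to\infty}\frac1n\log\frac1{P_e(\lceil2^{nR}\rceil,n)} .$$
Logarithms are to base 2. Put
$$\varphi=\frac1{2\cos(\pi/q)},\qquad Q=1+2\varphi,\qquad \theta=\frac qQ,\qquad C=\log\frac q2 .$$
Here $C$ is the capacity and $\theta$ is the Lovász number of the $q$-cycle [4]. For $q=5$ we have $\varphi=(\sqrt5-1)/2$ and $Q=\theta=\sqrt5$. Since $\varphi$ decreases to $1/2$ as $q$ grows, we always have
$$2<Q\le\sqrt5,\qquad \varphi^3\le\sqrt5-2<\tfrac14. \tag{1}$$
As in [1], the range of interest is $\log\theta<R<C$.

### The theorems of Dalai and Polyanskiy

For real $s\ge2$, write $H_s(p)=p\log(s-1)-p\log p-(1-p)\log(1-p)$. Let $E_{\rm LP1}(R)$ be the number $\delta\in[0,1-1/Q]$ satisfying
$$R=\log\theta+H_Q(p(\delta)),\qquad p(\delta)=\frac{(Q-1)-(Q-2)\delta-2\sqrt{(Q-1)\delta(1-\delta)}}{Q}. \tag{2}$$

**Theorem A** ([1, Theorem 2 and Remark 1]). *For odd $q\ge5$ and $\log\theta<R<C$, we have $E(R)\le E_{\rm LP1}(R)$.*

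For $q=5$, they combine this with the straight-line bound of [7] to obtain [1, Corollary 1]:
$$E(R)\le\Big(1-\frac1{\sqrt5}\Big)\frac{C-R}{C-\log\theta}. \tag{3}$$

**Theorem B** ([1, Theorem 1]). *Let $q=5$ and $\log\sqrt5<R<C$. Then $E(R)\ge C-R$. If moreover $R\le R^*=\log5-\frac12H_5(3/4)$, then*
$$E(R)\ge\delta\log\tfrac43,\qquad\text{where } R=\log5-\tfrac12H_5(2\delta),\quad \tfrac38\le\delta<\tfrac25 .$$

In [1] the constant $\log\frac43$ is written as $\frac43-H_2(1/3)$. The equation for $\delta$ is printed there with the wrong sign on $\frac12H_2(2\delta)$. The form above is the intended one and agrees with [2, Theorem 3].

### Previous proofs

The proof of Theorem A in [1, 2] rests on a minimum-distance bound from [3]. It sets up Delsarte's linear program on $\mathbb Z_q^n$ and multiplies Lovász's solution by a function with specially chosen Fourier support. This reduces the problem to Krawtchouk polynomials with the non-integer parameter $Q$. The proof then invokes the McEliece–Rodemich–Rumsey–Welch (MRRW) construction [8, 9] and the asymptotic location of the zeros of these polynomials [10].

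The journal version [2] also gives a stronger upper bound, by adding estimates of the distance spectrum to this machinery. There are simpler proofs of the MRRW bound in Hamming space [11, 12, 13]. To yield Theorem A along the same route, they would have to be adapted to the cycle and combined with Lovász's bound. I know of no earlier proof of Theorem A that avoids a bound of MRRW type.

The proof of Theorem B in [1] takes a union of cosets of Shannon's zero-error code [5]. It computes the weight distribution of each coset, inserts the spectrum of a Gilbert–Varshamov linear code, and optimizes over two weights.

### What is new

The main result is the following inequality and its proof.

**Theorem 1.** *Let $q\ge5$ be odd. Every code of length $n$ with at least $4\theta^n$ words has average error probability*
$$P_e\ge\tfrac18\,2^{-n/3}.$$

**Corollary 2.** *For odd $q\ge5$ and $\log\theta<R<C$,*

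- *(a) $E(R)\le\frac13<E_{\rm LP1}(R)$;*
- *(b) $E(R)\le\dfrac13\cdot\dfrac{C-R}{C-\log\theta}$.*

Part (a) gives Theorem A, with strict inequality, for every $q$ and $R$ that it covers. Part (b) replaces the constant $0.552\ldots$ in (3) by $1/3$. Section 4 proves Theorem B without computing any weight distribution. All the proofs are self-contained.

The minimum-distance bound of [3] is bypassed rather than reproved. The further results of [2], on other crossover probabilities and on the spectrum, are not treated here.

Several ingredients are known. Step 2 below is Lovász's bound [4], in the quadratic form used in [1, Section II]. Weighted second-moment bounds on error probability are due to Cohen and Merhav [15], following de Caen [14]. Using many neighbours of a codeword and controlling the overlaps of their error events is the approach of [16, 17], applied to this channel in [2]. The new point is to control these overlaps by choosing a minimal subcode. With suitable weights, no bound on the minimum distance is then needed.

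## 2. Proof of Theorem 1

Lovász's bound supplies a codeword with many close neighbours. In a minimal such configuration, the neighbours are well separated from one another. The error events they cause therefore overlap little.

For letters $s,t\in\mathbb Z_q$, let $d(s,t)$ be $0$ if $s=t$, $1$ if $s-t=\pm1$, and $\infty$ otherwise. Extend $d$ additively to words and set
$$w(x,u)=2^{-2d(x,u)/3}.$$
Thus $w(x,x)=1$, and $w(x,u)=0$ when $d(x,u)=\infty$. We allow a code to repeat words, and treat copies belonging to different messages as different codewords.

**Step 1: keep the better half of the code.** Call an output *ambiguous* if at least two codewords can produce it. Let $\alpha(x)$ be the probability of an ambiguous output when $x$ is sent.

Given the output, all codewords that can produce it are equally likely. So any decoder errs with conditional probability at least $1/2$ on an ambiguous output, and the average of $\alpha(x)$ is at most $2P_e$. By Markov's inequality, the set $B$ of codewords with $\alpha(x)\le4P_e$ contains at least half of the code. Hence $|B|\ge2\theta^n$.

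**Step 2: Lovász's bound.** The $q\times q$ circulant matrix $G=(\varphi^{d(s,t)})$ has eigenvalues
$$1+2\varphi\cos(2\pi j/q)\ \ge\ 1-2\varphi\cos(\pi/q)=0,$$
and the constant vector has eigenvalue $Q$. So $G^{\otimes n}=(\varphi^{d(x,u)})$ is positive semidefinite. Keeping only the constant eigenvector gives $f^{\mathsf T}G^{\otimes n}f\ge(Q/q)^n(\sum_x f(x))^2$ for every real $f$.

Let $f$ count the occurrences of each word in $B$. Since $\varphi<2^{-2/3}$ by (1),
$$\sum_{x,u\in B}w(x,u)\ \ge\ \sum_{x,u\in B}\varphi^{d(x,u)}\ \ge\ \frac{|B|^2}{\theta^n}\ \ge\ 2|B| .$$

**Step 3: take a minimal subcode.** Choose a smallest set $S\subseteq B$ containing a codeword $x$ with $\sum_{u\in S}w(x,u)\ge2$. By Step 2, $B$ itself has this property, so $S$ exists. Put $T=S\setminus\{x\}$. Then
$$\mu:=\sum_{u\in T}w(x,u)\ge1,\qquad\qquad \sum_{v\in T}w(u,v)<2\quad\text{for every }u\in T. \tag{4}$$
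The second inequality holds because $T$ is smaller than $S$. Minimality also gives $d(x,u)<\infty$ for every $u\in T$.

**Step 4: the second moment.** Send $x$. For $u\in T$, let $A_u$ be the event that $u$ could also have produced the output. This event prescribes the noise exactly in the coordinates where $x$ and $u$ differ, so $\mathbb P(A_u)=2^{-d(x,u)}$. Define
$$N=\sum_{u\in T}2^{d(x,u)/3}\,\mathbf 1_{A_u},\qquad\text{so that}\qquad \mathbb E N=\mu .$$

Take $u,v\in T$, possibly equal, with $\mathbb P(A_u\cap A_v)>0$. Write $a=d(x,u)$, $b=d(x,v)$ and $c=d(u,v)$. The three words have a common output $y$, so they all lie in the binary cube $y-\{0,1\}^n$.

Let $k\le n$ be the number of coordinates in which they do not all agree. In each such coordinate, exactly two of the three pairs differ, and $A_u\cap A_v$ prescribes the noise. Therefore $a+b+c=2k$ and $\mathbb P(A_u\cap A_v)=2^{-k}$. The contribution of $(u,v)$ to $\mathbb EN^2$ is thus
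$$2^{(a+b)/3-k}=2^{k/3}\,2^{-(a+b)/3}\,2^{-2c/3}\le 2^{n/3}\sqrt{w(x,u)\,w(x,v)}\;w(u,v).$$
By the arithmetic–geometric mean inequality, symmetry and (4),
$$\mathbb EN^2\le2^{n/3}\sum_{u\in T}w(x,u)\sum_{v\in T}w(u,v)\le2^{n/3}\cdot2\mu .$$
If $N>0$, the output is ambiguous. Since $x\in B$, Cauchy–Schwarz gives
$$4P_e\ \ge\ \alpha(x)\ \ge\ \mathbb P(N>0)\ \ge\ \frac{(\mathbb EN)^2}{\mathbb EN^2}\ \ge\ \frac{\mu}{2}\,2^{-n/3}\ \ge\ \frac12\,2^{-n/3}. \qquad\blacksquare$$

## 3. Proof of Corollary 2, and hence of Theorem A

**(a)** If $R>\log\theta$, then $2^{nR}\ge4\theta^n$ for large $n$. Theorem 1 gives $E(R)\le1/3$.

It remains to check that $\delta\le1/3$ in (2) forces $R>C$. For such $\delta$, using $Q>2$,
$$p(\delta)=\Big(\sqrt{(1-1/Q)(1-\delta)}-\sqrt{\delta/Q}\Big)^2\ge\Big(\frac1{\sqrt3}-\frac1{\sqrt6}\Big)^2=\frac1{6(3+2\sqrt2)}>\frac1{36}.$$
Also $p(\delta)\le1-1/Q$. The function $H_Q$ increases on $[0,1-1/Q]$ and is at least $H_2$. Hence
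$$R-\log\theta>H_2\Big(\frac1{36}\Big)=\frac{\log36+\log\big((1+\frac1{35})^{35}\big)}{36}>\frac{5+1}{36}=\frac16 .$$
On the other hand, (1) gives $C-\log\theta=\log\frac Q2\le\frac16\log\frac{125}{64}<\frac16$. So $R>C$, as required. This completes the proof of Theorem A.

**(b)** This is the straight-line argument of [7], which is short for this channel. Fix $\lambda$ with $\frac{C-R}{C-\log\theta}<\lambda<1$ and put $\ell=\lceil\lambda n\rceil$. Take any code with $M\ge2^{nR}$ words.

Let $L$ be the number of codewords compatible with the first $n-\ell$ output letters. An output prefix compatible with exactly $j$ codewords has probability $j/(M2^{n-\ell})$, and there are $q^{n-\ell}$ prefixes. Therefore
$$\mathbb P(L<4\theta^\ell)\le\frac{4\theta^\ell(q/2)^{n-\ell}}{M}\longrightarrow0,$$
because $\lambda\log\theta+(1-\lambda)C<R$.

Given the prefix, the message is uniform over the $L$ compatible codewords, and their last $\ell$ letters form a code of length $\ell$. Applying Theorem 1 to that code gives $P_e\ge(\frac18-o(1))2^{-\ell/3}$. Thus $E(R)\le\lambda/3$. Now let $\lambda$ decrease to $\frac{C-R}{C-\log\theta}$. $\blacksquare$

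## 4. Proof of Theorem B

Let $q=5$. As in [1], we use a union of cosets of Shannon's code. These cosets were identified with a five-letter Hamming space in [3]. The simplification here is to pass the channel itself to the quotient.

**An auxiliary channel.** Write a word of length $2m$ as $x=(x',x'')$ with $x',x''\in\mathbb Z_5^m$, and put
$$\sigma(x)=x'+2x''\in\mathbb Z_5^m .$$
By binary expansion, $\sigma$ maps the noise set $\{0,1\}^{2m}$ bijectively onto $\{0,1,2,3\}^m$. So $\sigma(Y)=\sigma(x)+\sigma(Z)$ is the output, on input $\sigma(x)$, of the channel $V$ that adds an independent uniform element of $\{0,1,2,3\}$ to each letter.

A receiver who decodes $\sigma(x)$ correctly knows $\sigma(Z)$, hence $Z$, hence $x$. Taking preimages under $\sigma$ therefore turns a code for $V$ with $K$ words of length $m$ into a typewriter code with $5^mK$ words of length $2m$. The maximal error probability does not increase.

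**Expurgation.** We now apply Gallager's argument [6] to $V$. Two distinct input letters share three of their four outputs. So when the codeword $s$ is sent, the error probability is at most $\sum_{s'}(3/4)^{d_H(s,s')}$, where $d_H$ is Hamming distance and $s'$ runs over the other codewords.

Fix $t\in[\frac34,1)$ and define $\rho\ge1$ by $t^\rho=\frac34$. Draw $2K$ independent uniform words. For each of them,
$$\mathbb E\sum_{s'}t^{d_H(s,s')}\le2K\Big(\frac{1+4t}5\Big)^m .$$
In some draw, the average of these $2K$ sums obeys the same bound. At least $K$ of the sums are then at most twice the bound, and we keep $K$ such words. Since $\sum z_i^\rho\le(\sum z_i)^\rho$ for $z_i\ge0$, each kept word has error probability at most
$$\Big(4K\Big(\frac{1+4t}5\Big)^m\Big)^{\rho}.$$
Taking $K=\lceil2^{2mR}/5^m\rceil$ and passing to the typewriter code, we obtain
$$E(R)\ge\rho\Big(\log5-R-\tfrac12\log(1+4t)\Big). \tag{5}$$

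**Choice of $t$.** For $t=\frac34$, inequality (5) reads $E(R)\ge C-R$.

If $R=\log5-\frac12H_5(2\delta)$ with $\frac38\le\delta<\frac25$, choose $t\in[\frac34,1)$ so that $2\delta=4t/(1+4t)$. Then $H_5(2\delta)=\log(1+4t)-2\delta\log t$, and (5) becomes
$$E(R)\ge-\rho\,\delta\log t=\delta\log\tfrac43 . \qquad\blacksquare$$

At the endpoint $R=\log\sqrt5$, the construction with $K=1$ has no errors, so the bound holds there too.
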